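\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Inn}{\operatorname{Inn}}

\begin{document}

\title[Solvability of $HH^1$ for gentle and Brauer graph algebras]
{A short proof of the solvability of the first Hochschild cohomology of gentle algebras and Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaparro, Schroll and Solotar proved that, in characteristic different from $2$, the first Hochschild cohomology of a gentle algebra and that of its trivial extension are solvable Lie algebras, the only exceptions being the Kronecker algebra and its trivial extension. We give a short, self-contained proof. One identity for the symmetrising form of the trivial extension shows that derivations act triangularly on its arrows, and no cohomology needs to be computed.
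\end{abstract}

\maketitle

\section{Introduction}

Gentle algebras and Brauer graph algebras are two of the most studied families of tame algebras. They are linked by the trivial extension $TA=A\ltimes DA$, where $DA$ is the linear dual of $A$: the Brauer graph algebras of multiplicity one are the trivial extensions of gentle algebras \cite{S}. A basic derived invariant of any algebra $\Lambda$ is the Lie algebra $HH^1(\Lambda)=\Der(\Lambda)/\Inn(\Lambda)$ of derivations modulo inner derivations \cite{Keller}. In this paper we give an elementary proof of the following result of Chaparro, Schroll and Solotar \cite[Theorem 5.4]{CSS}.

{\bf Theorem.} (see Thm.~\ref{main}) {\it Let $K$ be any field of characteristic different from $2$, let $A$ be a gentle $K$-algebra and let $B\cong TA$ be the associated Brauer graph algebra.
\begin{enumerate}
\item The Lie algebra $HH^1(A)$ fails to be solvable exactly when $A$ is the Kronecker algebra.
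\item The Lie algebra $HH^1(B)$ fails to be solvable exactly when $B$ is isomorphic to the trivial extension of the Kronecker algebra.
\end{enumerate}}

The proof in \cite{CSS} splits $HH^1(TA)$ into four summands as in \cite{CMRS}, finds a basis of each, and tabulates the brackets. Several other approaches have followed. Over an algebraically closed field, Eisele and Raedschelders \cite{ER} recover the theorem from their analysis of chains of Kronecker subquivers in arbitrary non-wild algebras. Rubio y Degrassi, Schroll and Solotar \cite{RSS} give solvability criteria in terms of a complex of parallel paths and apply them to Brauer graph algebras. Liu and Xing \cite{LX} prove solvability for Brauer graph algebras with arbitrary multiplicities in characteristic zero, again with the Kronecker exception, by computing a basis of $HH^1$ with Gr\"obner basis methods. For monomial algebras there is also the earlier criterion of Strametz \cite{Str2}. All these works obtain more than the theorem above, and we do not recover their bases or structure results.

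Our argument uses no projective resolution, no decomposition of $HH^1(TA)$, no presentation of $TA$ by relations and no result on representation type. It rests on the following observation. If $\tau$ is the symmetrising form of $TA$ and $\delta$ is a derivation, then
\[
vy=0=yu \quad\Longrightarrow\quad \tau\big(uv\,\delta(y)\big)=0 .
\]
The coefficient of an arrow $x$ of $TA$ in $\delta(y)$ is $\tau(x^*\delta(y))$, where $x^*$ is the path completing $x$ to a cycle. By cutting $x^*$ into two pieces $u$ and $v$ we see that nearly all of these coefficients vanish, so that $\Der(TA)$ acts triangularly on the arrows. Since $\Der(A)$ embeds in $\Der(TA)$, the same computation gives both parts of the theorem.

The remaining ingredients are known, and we include their proofs. The reduction to the radical modulo its square is that of \cite[Section 2]{ER} and \cite[Section 2]{LR}, and triangularity on parallel arrows is the mechanism behind the criteria in \cite{Str2,RSS}. The cycles of $TA$ are those of \cite{S,GS}, and the extension of derivations from $A$ to $TA$ appears in \cite{Str,CSS}. Dual bases in symmetric algebras were used to study derivations with values in the second socle in \cite[Section 3]{BKL}. What we add is the use of the identity above, which replaces the analysis of cocycles and relations.

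Throughout, $\operatorname{char}K\neq 2$. As in \cite{CSS}, algebras are finite dimensional and indecomposable. We take gentle algebras to be basic. This loses nothing, because the Lie algebra $HH^1$ is Morita invariant and $T(eAe)=e(TA)e$ for an idempotent $e$; for non-basic algebras the exceptions are to be read up to Morita equivalence.

\section{Background}

We compose paths from right to left, so that a path $p$ with source $s(p)$ and target $t(p)$ satisfies $p=e_{t(p)}\,p\,e_{s(p)}$.

\begin{definition}
A finite dimensional algebra $A=KQ/I$ is \emph{gentle} if the following hold.
\begin{enumerate}
\item[(G1)] Each vertex is the source of at most two arrows and the target of at most two arrows.
\item[(G2)] Each arrow is the first arrow of at most one path of length two not in $I$, and the last arrow of at most one such path.
\item[(G3)] Each arrow is the first arrow of at most one path of length two in $I$, and the last arrow of at most one such path.
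\item[(G4)] The ideal $I$ is generated by paths of length two.
\end{enumerate}
\end{definition}

The paths not in $I$ form a basis $\cB$ of $A$. Let $\cM$ be the set of \emph{maximal paths}, that is, non-trivial paths in $\cB$ which are not proper subpaths of another path in $\cB$. By (G2) and (G4), the successive extensions of an arrow to the left and to the right within $\cB$ are forced. They stop because $\dim A<\infty$, and they repeat no arrow, since otherwise they would be periodic. Thus \emph{every arrow occurs in exactly one maximal path, and exactly once in it}. In particular $a^2=0$ for every arrow $a$.

Two gentle algebras with vertices $1,2$ play a special role. The \emph{Kronecker algebra} $\Kr$ has two arrows $a,b\colon 1\to 2$. The \emph{Nakayama algebra} $N$ has arrows $a\colon 1\to 2$ and $c\colon 2\to 1$, with $ac=ca=0$.

The next lemma is the reduction of \cite{ER,LR} in the form that we need. Its first step is the classical way of showing that derivations preserve the radical.

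\begin{lemma}\label{reduction}
Let $\Lambda$ be an algebra with radical $J$. Suppose that $\Lambda/J\cong K^n$ and that $J$ is generated as an ideal by elements of square zero. Then every derivation maps $\Lambda$ into $J$, so that $\Der(\Lambda)$ acts on $J/J^2$. If one of the following Lie algebras is solvable, then so are the other two:
\[
HH^1(\Lambda),\qquad \Der(\Lambda),\qquad \text{the image of $\Der(\Lambda)$ in } \mathfrak{gl}(J/J^2).
\]
\end{lemma}

\begin{proof}
Let $\delta$ be a derivation and let $y\in J$ have square zero. From
\[
0=\delta^2(y^2)=\delta^2(y)\,y+2\,\delta(y)^2+y\,\delta^2(y)
\]
we get $\delta(y)^2\in J$, and so $\delta(y)\in J$. By the Leibniz rule $\delta$ preserves $J$ and its powers. The induced derivation of $K^n$ is zero, hence $\delta(\Lambda)\subseteq J$.

As a Lie algebra $\Lambda$ is solvable, because $[\Lambda,\Lambda]\subseteq J$ and $J$ is nilpotent. So its quotient $\Inn(\Lambda)$ is solvable. A derivation acting as zero on $J/J^2$ maps $J^r$ into $J^{r+1}$ for all $r\geq 0$, so the kernel of the action consists of strictly triangular maps and is solvable too. Thus the first and third Lie algebras are quotients of the second by solvable ideals.
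\end{proof}

The \emph{trivial extension} of $A$ is $TA=A\oplus DA$, where $DA=\operatorname{Hom}_K(A,K)$ is an ideal of square zero with bimodule structure $(afb)(z)=f(bza)$. For $\delta\in\Der(A)$ we let $\delta$ act on $DA$ by $f\mapsto -f\circ\delta$. The resulting endomorphism of $TA$ is a derivation, since
\[
-f\big(b\,\delta(z)\,a\big)=f\big(bz\,\delta(a)\big)-f\big(\delta(bza)\big)+f\big(\delta(b)\,za\big).
\]
As $DA$ is just the dual of the $\Der(A)$-module $A$, we obtain an embedding of Lie algebras
\begin{equation}\label{embedding}
\Der(A)\hookrightarrow\Der(TA).
\end{equation}

\section{Derivations of trivial extensions of gentle algebras}

In this section $A=KQ/I$ is a gentle algebra with at least one arrow, and $J=\operatorname{rad}A\oplus DA$ is the radical of $TA$.

\subsection{Arrows and cycles of $TA$}

Let $\cB^*=\{p^*\mid p\in\cB\}$ be the basis of $DA$ dual to $\cB$, and put $p^{**}=p$. The linear form $\tau(a+f)=f(1)$ on $TA$ satisfies $\tau\big((a+f)(b+g)\big)=f(b)+g(a)$. Hence $\tau(zz')=\tau(z'z)$, and for every $x$ in the basis $\cB\cup\cB^*$ of $TA$,
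\[
\tau(x^*z)\ \text{ is the coefficient of $x$ in $z$.}
\]
For $p\in\cB$ and $q,r\in\cB\cup\{1\}$, the definition of the bimodule $DA$ gives
\begin{equation}\label{product}
q\,p^*r=\begin{cases} w^* & \text{if $p=rwq$ with $w\in\cB$,}\\ 0 & \text{if there is no such $w$.}\end{cases}
\end{equation}
Setting $s(p^*)=t(p)$ and $t(p^*)=s(p)$, we thus have $x=e_{t(x)}\,x\,e_{s(x)}$ for every basis element $x$. Two basis elements are \emph{parallel} if they have the same source and the same target.

\begin{definition}
Let $X=Q_1\cup\{m^*\mid m\in\cM\}$. We define a permutation $\sigma$ of $X$ by taking one cycle
\[
m^*\mapsto a_1\mapsto a_2\mapsto\cdots\mapsto a_n\mapsto m^*
\]
for each maximal path $m=a_n\cdots a_1$. An element of $X$ is \emph{short} if its cycle has length two, that is, if it equals $a$ or $a^*$ for an arrow $a\in\cM$.
\end{definition}

\begin{lemma}\label{cycles}
Let $x,y\in X$.
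\begin{enumerate}
\item Every basis element of $TA$ which is neither an idempotent $e_i$ nor in $X$ is a product of at least two elements of $X$.
\item We have $xy=0$ unless $x=\sigma(y)$. In particular $y^2=0$.
\item If the cycle of $x$ has length $n+1$, then $x^*=\sigma^n(x)\cdots\sigma^2(x)\,\sigma(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for paths. Every $p\in\cB$ is a subpath of a maximal path $m=rpq$, and then $p^*=q\,m^*r$ by \eqref{product}. If $p^*\notin X$, then $q$ or $r$ is non-trivial.

(2) A non-zero product of two arrows of $Q$ is a subpath of a maximal path, and a product of two elements of $DA$ is zero. For an arrow $a$ and $m\in\cM$, formula \eqref{product} shows that $am^*\neq0$ only if $a$ is the first arrow of $m$, and $m^*a\neq 0$ only if $a$ is its last arrow. Finally, $\sigma$ has no fixed points.

(3) Let $m=a_n\cdots a_1$ be the corresponding maximal path. For $x=m^*$ the claim reads $m=a_n\cdots a_1$. For $x=a_i$ it reads $a_i^*=a_{i-1}\cdots a_1\,m^*\,a_n\cdots a_{i+1}$, which is \eqref{product}.
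\end{proof}

By (1) and (2), Lemma~\ref{reduction} applies to $TA$, as it does to $A$. It then follows from (1) that
\begin{equation}\label{matrix}
\delta(y)\equiv\sum_{x\in X}\tau\big(x^*\delta(y)\big)\,x \pmod{J^2}
\qquad\text{for all } \delta\in\Der(TA),\ y\in X .
\end{equation}

\subsection{The action of derivations on arrows}

The following proposition is the main step of the proof.

\begin{proposition}\label{key}
Let $\delta\in\Der(TA)$ and let $x,y$ be distinct elements of $X$ such that $\tau(x^*\delta(y))\neq0$. Then $x$ is short, $y$ is parallel to $x$, and $y\neq x^*$.
\end{proposition}

\begin{proof}
There is no factorisation $x^*=uv$ with $vy=0=yu$. Indeed, differentiating $vy=0$ would give
\[
\tau\big(uv\,\delta(y)\big)=-\tau\big(u\,\delta(v)\,y\big)=-\tau\big(yu\,\delta(v)\big)=0 .
\]
Let $n+1$ be the length of the cycle of $x$. Since $y\neq x$, Lemma~\ref{cycles}(2) gives $\sigma(x)\,y=0=y\,\sigma^n(x)$, and so $x^*y=0=yx^*$ by Lemma~\ref{cycles}(3). Each of the following situations would therefore produce such a factorisation.
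\begin{itemize}
\item If $n\geq2$, take $u=\sigma^n(x)\cdots\sigma^2(x)$ and $v=\sigma(x)$.
\item If $s(y)\neq s(x)$, take $u=e_{s(x)}$ and $v=x^*$.
\item If $t(y)\neq t(x)$, take $u=x^*$ and $v=e_{t(x)}$.
\end{itemize}
Hence $x$ is short and $y$ is parallel to $x$. Finally $y\neq x^*$, because $2\,\tau(y\,\delta(y))=\tau(\delta(y^2))=0$.
\end{proof}

\begin{example}
Let $Q$ have arrows $a,b\colon 1\to2$ and $c\colon 2\to 3$, and let $I=\langle cb\rangle$. The cycles of $\sigma$ are $\big((ca)^*,a,c\big)$ and $(b^*,b)$. The factorisation $a^*=(ca)^*\cdot c$ shows that $a$ never appears in $\delta(b)$. On the other hand $b$ is short, and there is a derivation sending $a$ to $b$. So the action on arrows need not be diagonal.
\end{example}

\section{Solvable Lie algebras}

It remains to see when two short elements can satisfy the conclusion of Proposition~\ref{key}.

\begin{lemma}\label{exceptions}
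Let $A$ be gentle. If two distinct arrows $a,b\in\cM$ have the same set of endpoints, then $A\cong\Kr$ or $A\cong N$.
\end{lemma}

\begin{proof}
By maximality, every path of length two containing $a$ or $b$ lies in $I$.

Suppose that $a$ and $b$ both go from $i$ to $j$. By (G3), no arrow starts at $j$ or ends at $i$, and in particular $i\neq j$. By (G1), no further arrow starts at $i$ or ends at $j$. Since $Q$ is connected, $A\cong\Kr$.

Otherwise $a\colon i\to j$ and $b\colon j\to i$ with $i\neq j$. By (G3) applied to $a$, the arrow $b$ is the only one starting at $j$ and the only one ending at $i$. Likewise $a$ is the only arrow starting at $i$ and the only one ending at $j$. Hence $A\cong N$.
\end{proof}

The two algebras have the same trivial extension, as noted in \cite{CSS}. Indeed, by \eqref{product} the non-zero products of two basis elements of the radical are
\begin{align*}
a^*a&=b^*b=e_1^*, & aa^*&=bb^*=e_2^* && \text{in } T\Kr,\\
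a^*a&=cc^*=e_1^*, & aa^*&=c^*c=e_2^* && \text{in } TN.
\end{align*}
So sending $b\mapsto c^*$, $b^*\mapsto c$ and fixing $e_i,e_i^*,a,a^*$ defines an isomorphism $T\Kr\cong TN$.

\begin{theorem}\label{main}
Let $A$ be a gentle algebra over a field of characteristic different from $2$, and let $B\cong TA$. Then
\begin{enumerate}
\item $HH^1(A)$ is solvable if and only if $A\not\cong\Kr$;
\item $HH^1(B)$ is solvable if and only if $B\not\cong T\Kr$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $Q$ has no arrows, then $A=K$ and $TA\cong K[x]/(x^2)$, and both Lie algebras are solvable by Lemma~\ref{reduction}. Assume that $Q$ has an arrow. By Lemma~\ref{reduction} we may replace $HH^1$ by $\Der$ in both statements.

\emph{Suppose that $A$ is isomorphic to neither $\Kr$ nor $N$.} Let $x,y\in X$ be distinct, with $\tau(x^*\delta(y))\neq0$ for some $\delta\in\Der(TA)$. By Proposition~\ref{key}, $x$ is short, parallel to $y$, and $y\neq x^*$. If $y$ were short too, then $x\in\{a,a^*\}$ and $y\in\{b,b^*\}$ for distinct arrows $a,b\in\cM$ with the same set of endpoints, contrary to Lemma~\ref{exceptions}. So $x$ is short and $y$ is not.

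List the elements of $X$ as $x_1,\dots,x_r$, with the short ones first. They span $J/J^2$, and by \eqref{matrix} we have
\[
\delta(x_k)\in Kx_1+\dots+Kx_k+J^2\qquad\text{for all $k$ and all }\delta\in\Der(TA).
\]
Thus $\Der(TA)$ acts triangularly on $J/J^2$, and it is solvable by Lemma~\ref{reduction}. By \eqref{embedding}, so is $\Der(A)$.

\emph{Suppose that $A=\Kr$.} Every linear endomorphism of $Ka\oplus Kb$, extended by zero on $e_1$ and $e_2$, is a derivation. Hence $\mathfrak{sl}(2,K)$ embeds in $\Der(A)$, and by \eqref{embedding} in $\Der(TA)$. Since $\mathfrak{sl}(2,K)$ is perfect, neither Lie algebra is solvable.

\emph{Suppose that $A=N$.} Then $TA\cong T\Kr$, so $\Der(TA)$ is not solvable. A derivation $\delta$ of $N$ takes its values in the radical $Ka\oplus Kc$, which has square zero. Therefore $\delta(a)=\delta(e_2ae_1)=e_2\,\delta(a)\,e_1\in Ka$, and likewise $\delta(c)\in Kc$. By Lemma~\ref{reduction}, $\Der(N)$ is solvable.

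We have shown that $\Der(A)$ is solvable unless $A\cong\Kr$, and that $\Der(TA)$ is solvable unless $A\cong\Kr$ or $A\cong N$, in which case $TA\cong T\Kr$. Since $\Der(\Kr)$ and $\Der(T\Kr)$ are not solvable, both statements follow.
\end{proof}

\begin{remark}
Conditions (G1) and (G3) were used only in Lemma~\ref{exceptions}. The same proof therefore shows that $HH^1(A)$ and $HH^1(TA)$ are solvable whenever $A$ satisfies (G2) and (G4), that is, $A$ is almost gentle in the sense of \cite{GS}, provided that no two distinct arrows in $\cM$ have the same set of endpoints.
\end{remark}

\end{document}
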